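# Exact rates for one-bit phase retrieval

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a $k$-sparse vector in $\mathbb R^n$ or $\mathbb C^n$ from $m$ bits $\operatorname{sign}(|a_i^*x|-\tau)$, a fraction $\zeta$ of which may be flipped adversarially. Chen and Yuan found the optimal error for real Gaussian $a_i$ up to logarithmic factors. We find it up to constants. It is $\frac km\log\frac{emn}{k^2}+\zeta$ for uniform recovery and $\frac km\log\frac{en}{k}+\zeta$ for a fixed signal. One algorithm attains both rates, in polynomial time when $m\gtrsim\min\{n,k^2\log (en)\}$. For real unit vectors without sparsity, we show that the optimal noiseless uniform error is asymptotic to $\frac\pi4e^{\tau^2/2}\frac nm\log\frac mn$. A non-Gaussian matrix achieves $O(n/m)$, so Gaussian matrices are strictly suboptimal. The logarithmic lower bound also holds for one-bit compressed sensing.

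## 1. Introduction

### 1.1 Setting

Let $\mathbb F=\mathbb R$ or $\mathbb C$, and let $\nu=\dim_{\mathbb R}\mathbb F$. A standard Gaussian vector over $\mathbb F$ has independent $N(0,1/\nu)$ real coordinates. Fix $0<\alpha\le\beta$ and $\tau>0$. Constants $c,C>0$ depend only on these three numbers and may change from line to line. Put

$$\mathcal K=\{x\in\mathbb F^n:\|x\|_0\le k,\ \alpha\le\|x\|\le\beta\},\qquad \operatorname{dist}(u,v)=\min_{|\omega|=1}\|u-\omega v\|.$$

Unstructured signals are the case $k=n$. A matrix $A$ with rows $a_1^*,\dots,a_m^*$ produces the bits

$$q(x)=(q_x(a_i))_{i\le m},\qquad q_x(a)=\operatorname{sign}(|a^*x|-\tau),\qquad \operatorname{sign}(0)=1.$$

The $a_i$ are independent standard Gaussian vectors unless stated otherwise. For a decoder $\hat x$, let

$$\operatorname{err}(A,x)=\max\{\operatorname{dist}(\hat x(A,y),x): d_H(y,q(x))\le\zeta m\},$$

where $d_H$ is Hamming distance. The uniform and fixed-signal risks are

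$$R_{\rm all}=\inf_{\hat x}\mathbb E\sup_{x\in\mathcal K}\operatorname{err}(A,x),\qquad R_{\rm each}=\inf_{\hat x}\sup_{x\in\mathcal K}\mathbb E\operatorname{err}(A,x).$$

Throughout, $m\ge k$ and

$$d=k\log\frac{en}k,\qquad D=d+k\log\frac mk=k\log\frac{emn}{k^2}.$$

### 1.2 Previous results

To our knowledge, the best previous results are those of Chen and Yuan [1], all for $\mathbb F=\mathbb R$.

- Hamming distance minimization, for which no efficient algorithm is known, has uniform error $O(D/m+\zeta)$ [1, Theorem 2.2].
- If $\alpha<\beta$, every matrix and decoder have uniform error $\Omega(k/m)$ [1, Theorem 2.3].
- Efficient algorithms reach error $O\big(\frac Dm\log\frac mk\big)$ [1, Theorems 2.4–2.7]. An extension to bit flips with an extra term $\zeta\sqrt{\log(1/\zeta)}$ is outlined there.
- The efficient sparse algorithm requires a restriction on $\tau/\alpha$ and $\beta/\tau$. It needs $m\gtrsim k^2\log n\log^2(m/k)$ for a fixed signal and $m\gtrsim k^3\log n\log^2(m/k)$ for uniform recovery.

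Chen and Yuan leave the complex case open. They also ask why phaseless bits can outperform ordinary signs in their experiments.

A similar logarithmic gap has persisted for the signs $\operatorname{sign}(Ax)$ used in one-bit compressed sensing [2, 3, 4, 5]. Recent lower bounds for related models [6, 7] are also tight only up to logarithms. Sharper results concern different settings: a fixed halfspace can be learned to error $O(n/m)$ [8], and extreme cells of Poisson hyperplane mosaics have been studied in fixed dimension [9].

### 1.3 New results

**Theorem 1 (exact rates).** *For $\mathbb F\in\{\mathbb R,\mathbb C\}$, $3\le k\le n$, $m\ge k$ and $0\le\zeta\le1$,*

$$R_{\rm all}\asymp\min\{1,\ D/m+\zeta\},\qquad R_{\rm each}\asymp\min\{1,\ d/m+\zeta\}.$$

*Moreover, with probability at least $0.99$, two signals in $\mathcal K$ at distance at least $c\min\{1,D/m\}$ have identical bits. This last statement also holds for the bits $\operatorname{sign}(Ax)$ of real $k$-sparse unit vectors.*

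**Theorem 2 (an optimal algorithm).** *Let $\mathbb F\in\{\mathbb R,\mathbb C\}$, $1\le k\le n$ and $m\ge Cd$. There is a decoder, which is not told $\zeta$, with the following properties.*

*(a) For each $x\in\mathcal K$ and $t>0$, with probability at least $1-e^{-t}$,*

$$\operatorname{dist}(\hat x(A,y),x)\le C\,\frac{d+t+d_H(y,q(x))}m\quad\text{for all }y\in\{\pm1\}^m.$$

*(b) With probability at least $1-e^{-D}$,*

$$\operatorname{dist}(\hat x(A,y),x)\le C\,\frac{D+d_H(y,q(x))}m\quad\text{for all }x\in\mathcal K,\ y\in\{\pm1\}^m.$$

*The decoder consists of an initialization and $\lceil\log_2(m/k)\rceil$ steps of $O(mn)$ operations each. If $m\ge C\min\{n,k^2\log(en)\}$, the initialization runs in polynomial time.*

This removes the extra logarithms from both error terms of the algorithms in [1], and it removes the restriction on $\alpha,\beta,\tau$. It also lowers the sample size for efficient uniform recovery from cubic to quadratic in $k$.

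Next let $\mathbb F=\mathbb R$, $\mathcal K=S^{n-1}$ and $\zeta=0$. Put $\mathcal E(A)=\inf_{\hat x}\sup_x\operatorname{err}(A,x)$. Define $\mathcal E_{\rm sign}(A)$ in the same way for the bits $\operatorname{sign}(Ax)$ and Euclidean distance.

**Theorem 3 (the leading constant).** *If $n\to\infty$ and $m/n\to\infty$, then in probability*

$$\frac{\mathcal E(A)}{\frac nm\log\frac mn}\longrightarrow\frac\pi4e^{\tau^2/2},\qquad \frac{\mathcal E_{\rm sign}(A)}{\frac nm\log\frac mn}\longrightarrow\frac\pi2 .$$

So phaseless bits have the smaller leading constant exactly when $\tau<\sqrt{2\log2}\approx1.177$. This is a minimax counterpart of the advantage observed at $\tau=1$ in [1].

**Theorem 4 (a better matrix).** *Let $\mathbb F\in\{\mathbb R,\mathbb C\}$ and $m\ge Cd$. There are a matrix $A\in\mathbb F^{m\times n}$ and a polynomial-time decoder such that*

$$\operatorname{dist}(\hat x(A,y),x)\le C\,\frac{d+d_H(y,q(x))}m\quad\text{for all }x\in\mathcal K,\ y\in\{\pm1\}^m.$$

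Take real unstructured signals with $\alpha<\beta$ and $m\ge Cn$. Theorem 4, [1, Theorem 2.3] and Section 3.4 show that the optimal uniform error over all matrices is $\Theta(n/m+\zeta)$.

Two questions remain open. We do not give a polynomial-time initialization for Gaussian matrices when $d\lesssim m\ll\min\{n,k^2\log(en)\}$. For $k\ll n$, the optimal noiseless error over all matrices lies between $k/m$ and $d/m$.

### 1.4 Tools and credit

Updating with the samples in a shrinking band is an idea from halfspace learning [10, 11]. The contraction argument follows the approximate invertibility approach of [1, 4]. The initialization combines the spectral matrix and norm estimate of [1] with the sparse PCA relaxation of [12]. The lower bound uses a second moment argument of the kind used for symmetric perceptrons [13]. It treats one column of $A$ as a dither, as in [6]. Theorem 4 uses robust PhaseLift [14, 15] and the two-stage reduction of [16].

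Write $P_mf=\frac1m\sum_if(a_i)$ and $Pf=\mathbb Ef(a)$. We use standard concentration inequalities and volume bounds for nets [17, 18], in particular the following.

**(F1) Bernstein.** If $P|f|^j\le\sigma(Lj)^j$ for all integers $j\ge2$, then $|(P_m-P)f|\le CL(\sqrt{\sigma s/m}+s/m)$ with probability at least $1-2e^{-s}$.

**(F2) Gaussian matrices.** An $m\times n$ standard Gaussian matrix has squared operator norm at most $C(m+n+s)$ with probability at least $1-e^{-s}$. By a union bound, with probability at least $1-e^{-m_0}$, every submatrix of $m_0$ rows has squared norm at most $C(n+m_0\log(em/m_0))$.

**(F3) Symmetrization and contraction.** Let $\mathcal X$ be a bounded set of Hermitian matrices and let $\omega_i$ be independent random signs. Put $\mathcal R(\mathcal X)=\mathbb E\sup_{X\in\mathcal X}|\frac1m\sum_i\omega_ia_i^*Xa_i|$. If each $\phi(a,\cdot)$ is 1-Lipschitz and vanishes at $0$, then

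$$\mathbb E\sup_{X\in\mathcal X}|(P_m-P)\phi(a,a^*Xa)|\le4\mathcal R(\mathcal X).$$

## 2. The algorithm

### 2.1 Definition

Let $T_k$ keep the $k$ entries of largest modulus, breaking ties by index. For $k$-sparse $x$,

$$\|T_k(x+z)-x\|\le2\max_{|S|\le2k}\|z_S\|.\tag{1}$$

Indeed, if $S$ is the union of the supports of $x$ and $T_k(x+z)$, then $T_k(x+z)$ is a best $k$-sparse approximation to $x+z_S$.

Let $\psi(s)=(1-|s|)_+$. For $u\ne0$, let $p_u$ be the density of $|a^*u|$ and let $\Pi_u=uu^*/\|u\|^2$. Define

$$g_\sigma(u;y)=\frac1m\sum_{i=1}^my_i\,\psi\Big(\frac{|a_i^*u|-\tau}\sigma\Big)a_ia_i^*u,\qquad M(u)=2\tau p_u(\tau)\Big[\frac{\tau^2}{\|u\|^2}\Pi_u+\frac1\nu(I-\Pi_u)\Big].$$

The algorithm uses constants $K$ and $\rho_0$, fixed in Proposition 7.

**Initialization.** Let $\mathcal X$ be one of

$$\mathcal X_0=\{ww^*:\|w\|=1,\ \|w\|_0\le k\},\qquad \mathcal X_1=\Big\{X\succeq0:\operatorname{tr}X=1,\ \sum_{j,l}|X_{jl}|\le k\Big\}.$$

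Use $\mathcal X_1$ if $m\ge Cd_1$, where $d_1=\min\{n,k^2\log(en)\}$, and use $\mathcal X_0$ otherwise. Let $\hat X\in\mathcal X$ maximize $\frac1m\sum_iy_ia_i^*Xa_i$ up to a small additive constant. For $\mathcal X_1$ this is a semidefinite program.

Let $\hat v$ be a top unit eigenvector of $\hat X$. With $G$ standard Gaussian in $\mathbb F$, put $F(\lambda)=\mathbb E\operatorname{sign}(\lambda|G|-\tau)$. Let $\hat\lambda\in[\alpha,\beta]$ minimize $|F(\lambda)-\frac1m\sum_iy_i|$. Set $u_0=T_k(\hat\lambda\hat v)$.

**Refinement.** Let $J=\lceil\log_2(m/k)\rceil$ and $\rho_j=2^{-j}\rho_0$. For $j=0,\dots,J-1$, compute

$$v=T_k\big(u_j+M(u_j)^{-1}g_{K\rho_j}(u_j;y)\big),$$

taking $v=0$ if $u_j=0$. Set $u_{j+1}=v$ if $\|v-u_j\|\le2\rho_j$, and $u_{j+1}=u_j$ otherwise. Output $u_J$.

The output always has norm at most $\beta+4\rho_0$, so the error is always at most $C$.

### 2.2 One refinement step

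Fix $x\in\mathcal K$ and put $\sigma_0=\frac12\min\{\alpha,\tau,1\}$. Suppose $\alpha/2\le\|u\|\le2\beta$. A standard Gaussian vector can be written as

$$a=\omega\Big(\frac{R\,u}{\|u\|^2}+b\Big),\qquad|\omega|=1,\quad R=|a^*u|,\tag{2}$$

where $b$ is standard Gaussian in $u^\perp$ and independent of $R$. The density $p_u$ is bounded by $C$ and is $C$-Lipschitz on $(0,\infty)$. For $0<\sigma\le\sigma_0$, the band $B_u=\{a:||a^*u|-\tau|\le\sigma\}$ therefore satisfies

$$\mathbb P(B_u)\le C\sigma,\qquad \mathbb E\,1_{B_u}|a^*v|^j\le\sigma\,(C\sqrt j\,\|v\|)^j\quad(v\in\mathbb F^n,\ j\ge1).\tag{3}$$

**Lemma 5.** *If $\|u-x\|\le\rho\le\sigma\le\sigma_0$ and $u^*x$ is real, then*

$$\|\mathbb Eg_\sigma(u;q(x))-M(u)(x-u)\|\le C(\sigma^2+\rho^2/\sigma).$$

*Proof.* Put $h=x-u$ and $a_s=(\tau+s)u/\|u\|^2+b$. For a unit vector $w$, (2) gives

$$\mathbb E\operatorname{Re}w^*g_\sigma=\mathbb E_b\int_{-\sigma}^{\sigma}\psi(s/\sigma)\operatorname{sign}(|a_s^*x|-\tau)\,(\tau+s)p_u(\tau+s)\operatorname{Re}(w^*a_s)\,ds.$$

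First replace $(\tau+s)p_u(\tau+s)\operatorname{Re}(w^*a_s)$ by its value at $s=0$. This changes the integrand by at most $C\sigma(1+|w^*b|)$, and the total by at most $C\sigma^2$.

For $R>0$ and $z\in\mathbb F$ we have $0\le|R+z|-R-\operatorname{Re}z\le|z|^2/(2R)$. Apply this to $a_s^*x=(\tau+s)+a_s^*h$. With $Z=\operatorname{Re}(a_0^*h)$, we get

$$\big||a_s^*x|-\tau-(s+Z)\big|\le C(\sigma^2+|b^*h|^2).$$

Hence $\operatorname{sign}(|a_s^*x|-\tau)=\operatorname{sign}(s+Z)$ outside an interval of length $C(\sigma^2+|b^*h|^2)$. Replacing the first sign by the second costs another $C\sigma^2$.

Since $\psi$ is even,

$$\int\psi(s/\sigma)\operatorname{sign}(s+Z)\,ds=\int_{-Z}^Z\psi(s/\sigma)\,ds,$$

which differs from $2Z$ by at most $Z^2/\sigma$. Replacing it by $2Z$ costs at most $C\rho^2/\sigma$.

What remains is $2\tau p_u(\tau)\operatorname{Re}w^*\mathbb E[Za_0]$. Because $u^*h$ is real,

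$$\mathbb E[Za_0]=\frac{\tau^2}{\|u\|^2}\Pi_uh+\frac1\nu(I-\Pi_u)h.\qquad\square$$

Let $\Theta$ be the set of pairs $(u,w)$ such that $u$ is $k$-sparse, $\|u-x\|\le\sigma$, $w$ is $3k$-sparse and $\|w\|\le1$. Define

$$S_{u,w}(a)=q_x(a)\operatorname{Re}(w^*aa^*u),\qquad\phi(s)=s+2(|s|-K^2)_+,$$

$$\psi_u(a)=\psi\Big(\frac{|a^*u|-\tau}\sigma\Big),\qquad f_{u,w}=\psi_u\,\phi(S_{u,w}).$$

**Lemma 6.** *For $0<\sigma\le\sigma_0$ and $t>0$, with probability at least $1-e^{-t}$,*

$$\sup_\Theta|(P_m-P)f_{u,w}|\le C\Big(\sqrt{\frac{\sigma(d+t)}m}+\frac{d+t}m\Big),$$

*where $C$ does not depend on $K$.*

*Proof.* Give $\Theta$ the metric $\varrho=\|u-u'\|/\sigma+\|w-w'\|$. Write

$$f_{u,w}-f_{u',w'}=(\psi_u-\psi_{u'})\phi(S_{u,w})+\psi_{u'}\big(\phi(S_{u,w})-\phi(S_{u',w'})\big).$$

The function $\phi$ is 3-Lipschitz with $\phi(0)=0$, and $|a^*u|\le2\tau$ on $B_u$. So on $B_u$ the difference has modulus at most

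$$C\Big[|a^*(w-w')|+\frac{|a^*(u-u')|}\sigma\big(|a^*w|+|a^*w'|\big)\Big].$$

By symmetry the same bound holds on $B_{u'}$, and the difference vanishes elsewhere. By (3) and Cauchy–Schwarz, $P|f_{u,w}-f_{u',w'}|^j\le\sigma(C\varrho j)^j$.

Let $\Theta_0=\{(x,0)\}$, where $f=0$. For $l\ge1$, take a $2^{-l}$-net $\Theta_l\subset\Theta$ with $\log|\Theta_l|\le Cld$. Apply (F1), with $s=C'ld+t$, to every pair in $\Theta_{l-1}\times\Theta_l$ at distance at most $4\cdot2^{-l}$. If $C'$ is large, the total failure probability over all $l$ is at most $e^{-t}$.

Every point of $\Theta$ is the limit of a chain of such pairs, and $(P_m-P)f_{u,w}$ is continuous on $\Theta$. The supremum is therefore at most

$$C\sum_{l\ge1}2^{-l}\Big(\sqrt{\sigma(ld+t)/m}+(ld+t)/m\Big).\qquad\square$$

**Proposition 7.** *There are constants $K\ge1$ and $\rho_0,c_0>0$ with the following property. Suppose $\rho\le\rho_0$ and $c_0m\rho\ge d$. With probability at least $1-e^{-c_0m\rho}$, for all $k$-sparse $u$ with $\operatorname{dist}(u,x)\le\rho$ and all $y$ with $d_H(y,q(x))\le c_0m\rho$, the vector $v=T_k(u+M(u)^{-1}g_{K\rho}(u;y))$ satisfies*

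$$\operatorname{dist}(v,x)\le\rho/2,\qquad\|v-u\|\le2\rho.$$

*Proof.* We will choose $\rho_0\le\sigma_0/K$. Work on the event of Lemma 6 with $\sigma=K\rho$ and $t=c_0m\rho$. Multiplying $u$ by a unit scalar multiplies $v$ by the same scalar. We may thus assume that $u^*x\ge0$ and $\|u-x\|\le\rho$.

Write $g=g_\sigma(u;y)$ and let $(u,w)\in\Theta$. Use $s\le\phi(s)$ for the correct bits and $-s\le\phi(s)+2K^2$ for the flipped bits. This gives

$$\operatorname{Re}w^*g\le P_mf_{u,w}+2K^2c_0\rho.$$

Since $(|s|-K^2)_+\le s^2/K^2$, (3) gives

$$Pf_{u,w}\le\operatorname{Re}w^*\mathbb Eg_\sigma(u;q(x))+C\sigma/K^2.$$

Lemmas 5 and 6 now yield

$$\operatorname{Re}w^*\big(g-M(u)(x-u)\big)\le C\rho\Big(K^2\rho_0+\frac1K+\sqrt{Kc_0}+K^2c_0\Big),\tag{4}$$

with $C$ independent of $K,\rho_0,c_0$.

Put $z=M(u)^{-1}(g-M(u)(x-u))$, so that $v=T_k(x+z)$. The matrix $M(u)^{-1}$ is Hermitian, has norm at most $C$, and maps $2k$-sparse vectors to $3k$-sparse vectors. Hence $\max_{|S|\le2k}\|z_S\|$ is at most a constant times the right side of (4).

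Choose $K$ large, and then $\rho_0$ and $c_0$ small, so that this maximum is at most $\rho/4$. By (1), $\|v-x\|\le\rho/2$, and so $\|v-u\|\le2\rho$. $\square$

### 2.3 Initialization

**Proposition 8.** *There is a constant $\gamma>0$ such that the following holds for each $x\in\mathcal K$. With probability at least $1-4e^{-\gamma m}$, we have $\operatorname{dist}(u_0,x)\le\rho_0$ for all $y$ with $d_H(y,q(x))\le\gamma m$.*

*Proof.* Let $W=\frac1m\sum_i\omega_ia_ia_i^*$. Applying (F1) on a net of the $k$-sparse unit vectors gives $\mathcal R(\mathcal X_0)\le C\sqrt{d/m}$.

For $X\in\mathcal X_1$ we have $|\operatorname{tr}WX|\le\min\{\|W\|_{\rm op},\,k\max_{j,l}|W_{jl}|\}$. Applying (F1) on a net of the sphere, or to the entries of $W$, gives $\mathcal R(\mathcal X_1)\le C\sqrt{d_1/m}$ for $m\ge d_1$.

Let $\Lambda\ge1$ be a large constant and put $\gamma=1/(2\Lambda^4)$. By the assumption on $m$, we may assume $\mathcal R(\mathcal X)\le1/\Lambda$. Write $Q_X=a^*Xa\ge0$. Since $\operatorname{tr}X=1$, we have $PQ_X^2\le3$ and $P(Q_X-\Lambda)_+\le3/\Lambda$. Put

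$$V=\sup_{X\in\mathcal X}\big|(P_m-P)\,q_x\min(Q_X,\Lambda)\big|,\qquad U^2=\sup_{X\in\mathcal X}P_m\big(\sqrt{Q_X}-\sqrt\Lambda/2\big)_+^2.$$

We need three bounds.

- By (F3), $\mathbb EV\le4/\Lambda$. By the bounded differences inequality, $V\le5/\Lambda$ except with probability $e^{-\gamma m}$.
- Since $(\sqrt Q-\sqrt\Lambda/2)_+^2\le(Q-\Lambda/4)_+$, (F3) gives $\mathbb EU^2\le16/\Lambda$. Also $U$ is an $m^{-1/2}$-Lipschitz function of $A$ in the Frobenius norm. By Gaussian concentration, $U\le5/\sqrt\Lambda$ except with probability $e^{-\gamma m}$.
- By Hoeffding's inequality, $|(P_m-P)q_x|\le1/\Lambda$ except with probability $2e^{-\gamma m}$.

Assume all three, and let $d_H(y,q(x))\le\gamma m$. Split $Q=\min(Q,\Lambda)+(Q-\Lambda)_+$ and use $(Q-\Lambda)_+\le4(\sqrt Q-\sqrt\Lambda/2)_+^2$. For every $X\in\mathcal X$ we obtain

$$\Big|\frac1m\sum_iy_ia_i^*Xa_i-P(q_xQ_X)\Big|\le2\Lambda\gamma+V+4U^2+\frac3\Lambda\le\frac C\Lambda.\tag{5}$$

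Let $\bar x=x/\|x\|$, so that $\bar x\bar x^*\in\mathcal X$. By (2),

$$P(q_xQ_X)=F(\|x\|)+\kappa\,\bar x^*X\bar x,\qquad\kappa=\operatorname{Cov}\big(\operatorname{sign}(\|x\||G|-\tau),|G|^2\big).$$

The covariance $\kappa$ is positive and continuous in $\|x\|$, so $\kappa\ge c$. If $\hat X$ is optimal up to $1/\Lambda$, then (5) gives $\bar x^*\hat X\bar x\ge1-C/\Lambda$.

The top eigenvalue of $\hat X$ is then at least $1-C/\Lambda$, and its other eigenvalues sum to at most $C/\Lambda$. Hence $|\hat v^*\bar x|^2\ge1-C/\Lambda$. Since $F'\ge c$ on $[\alpha,\beta]$, we also have $|\hat\lambda-\|x\||\le C/\Lambda$. By (1), $\operatorname{dist}(u_0,x)\le C/\sqrt\Lambda\le\rho_0$. $\square$

### 2.4 Proof of Theorem 2

**(a)** The error is bounded, so we may assume $t\le\gamma m$ and consider only $y$ with $d_H(y,q(x))\le\gamma m$. Apply Proposition 8, and apply Proposition 7 at every scale $\rho_j$ with $c_0m\rho_j\ge d+t$. The total failure probability is at most

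$$4e^{-\gamma m}+\sum_{l\ge0}e^{-2^l(d+t)}\le5e^{-t}.$$

Given $y$, let $j_*$ be the first $j\le J$ with $c_0m\rho_j<d+t+d_H(y,q(x))$, or $j_*=J$ if there is none. By induction, all steps before $j_*$ are accepted and $\operatorname{dist}(u_{j_*},x)\le\rho_{j_*}$. The later steps move the iterate by at most $4\rho_{j_*}$ in total. Since $\rho_J\le\rho_0k/m$,

$$\operatorname{dist}(u_J,x)\le5\rho_{j_*}\le C\,\frac{d+t+d_H(y,q(x))}m.$$

Replacing $t$ by $t+2$ proves (a).

**(b)** Put $r=D/m$. We may assume $r\le\sigma_0$. Take an $r^2$-net $\mathcal N\subset\mathcal K$. Since $1/r\le m/k$, we can arrange $\log|\mathcal N|\le CD$. Each of the following fails with probability at most $e^{-D}/3$.

1. For all $x'\in\mathcal N$ and all $y$, $\operatorname{dist}(\hat x(A,y),x')\le C(D+d_H(y,q(x')))/m$. This follows from (a) and a union bound.
2. For each $x'\in\mathcal N$, at most $CD$ rows satisfy $||a_i^*x'|-\tau|\le r$. This follows from (3) and Chernoff's bound.
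3. $\|Az\|^2\le Cm\|z\|^2$ for all $2k$-sparse $z$. This follows from (F2) and a union bound over supports.

Given $x\in\mathcal K$, choose $x'\in\mathcal N$ with $\|x-x'\|\le r^2$. A row on which their bits differ is either counted in item 2 or has $|a_i^*(x-x')|>r$. By item 3, there are at most $Cmr^2\le CD$ rows of the second kind. Thus $d_H(q(x),q(x'))\le CD$, and item 1 proves (b). $\square$

The upper bounds in Theorem 1 follow. For $m\ge Cd$, integrate (a) over $t$, and combine (b) with $e^{-D}\le k/m$. For $m<Cd$, output $0$.

## 3. Lower bounds

### 3.1 Finding two signals with the same bits

Let $W_1,\dots,W_m\subset\mathbb F$ be Borel sets with $W_i=-W_i$, finite Lebesgue measure $|W_i|$, and standard Gaussian measure $p_i$. Define

$$v_i=\frac{|W_i|}{1-p_i},\qquad V=\sum_iv_i^2,\qquad L=\sum_i\log\frac1{1-p_i}.$$

Since $p_i\le|W_i|$ and $\log\frac1{1-p}\le\frac p{1-p}=p+\frac{p^2}{1-p}$, we have

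$$L\le\sqrt{mV}\qquad\text{and}\qquad L\le\sum_ip_i+V.\tag{6}$$

**Lemma 9.** *Let $\mu$ be a probability measure on real unit vectors, and let $\xi=\langle z,z'\rangle$ for independent $z,z'\sim\mu$. Let $b_1,\dots,b_m$ be independent standard Gaussian vectors over $\mathbb F$, and let $0<\theta\le1/2$. Except with probability at most*

$$\big(\mathbb Ee^{\theta^{-\nu}V\xi^2}-1\big)+e^L\,\mathbb P(\xi^2>1-\theta^2),\tag{7}$$

*there is $z\in\operatorname{supp}\mu$ with $b_i^*z\notin W_i$ for every $i$.*

*Proof.* Let

$$Y=\int\prod_i\frac{1\{b_i^*z\notin W_i\}}{1-p_i}\,d\mu(z).$$

Then $\mathbb EY=1$, so $\mathbb P(Y=0)\le\mathbb EY^2-1$. Let $\Gamma_i(s)=\operatorname{Cov}(1_{W_i}(G),1_{W_i}(G'))$ for standard Gaussians $G,G'$ in $\mathbb F$ with real correlation $s$. By independence of the $b_i$,

$$\mathbb EY^2=\mathbb E\prod_i\Big(1+\frac{\Gamma_i(\xi)}{(1-p_i)^2}\Big).$$

The $i$th factor equals $\mathbb P(G,G'\notin W_i)/(1-p_i)^2\le1/(1-p_i)$. So the product is always at most $e^L$.

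The function $1_{W_i}$ is even, so its Hermite expansion has only even degrees. Mehler's formula gives $\Gamma_i(s)=\sum_{l\ge1}c_{il}s^{2l}$ with $c_{il}\ge0$. Thus $\Gamma_i(s)/s^2$ is nondecreasing in $|s|$.

At correlation $s_1=\sqrt{1-\theta^2}$, the joint density of $(G,G')$ is at most $\theta^{-\nu}/2$. For $|s|\le s_1$ it follows that

$$\Gamma_i(s)\le\frac{s^2}{s_1^2}\,\Gamma_i(s_1)\le\theta^{-\nu}|W_i|^2s^2.$$

Hence the product is at most $e^{\theta^{-\nu}V\xi^2}$ when $|\xi|\le s_1$. Adding the two cases gives (7). $\square$

We apply the lemma to the pairs

$$x_\pm=\lambda\,(z,\pm\varepsilon),\qquad\lambda=\alpha/\sqrt{1+\varepsilon^2},\qquad0<\varepsilon\le1/4,\tag{8}$$

where $z\in\mathbb R^{n-1}$ is a unit vector. They have norm $\alpha$, and $\operatorname{dist}(x_+,x_-)=2\lambda\varepsilon$. Write $a_i^*=(b_i^*,g_i)$ and condition on the last column $(g_i)$. The bits of $x_+$ and $x_-$ agree if $b_i^*z\notin W_i$ for all $i$, where $W_i$ is chosen as follows.

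- For phase retrieval, $W_i$ is the symmetric difference of the open balls of radius $\tau/\lambda$ centered at $\pm\varepsilon g_i$. Then $|W_i|\le C\min\{\varepsilon|g_i|,1\}$. A set of bounded Lebesgue measure has Gaussian measure bounded away from $1$, so $1-p_i\ge c$.
- For ordinary signs, $W_i=[-\varepsilon|g_i|,\varepsilon|g_i|]$. Then $1-p_i\ge c\,e^{-\varepsilon^2g_i^2}$.

In both cases $W_i=-W_i$, and averaging over the last column gives

$$\mathbb EV\le Cm\varepsilon^2.\tag{9}$$

### 3.2 The uniform lower bound

Put $\ell=\lfloor(k-1)/2\rfloor\ge k/4$ and $N=\lfloor(n-1)/(2\ell)\rfloor\ge\lfloor n/k\rfloor$. Among the first $n-1$ coordinates, form $\ell$ disjoint groups, each consisting of $N$ disjoint pairs. Independently in each group, choose a uniform pair and a uniform vector of length $\ell^{-1/2}$ in its real coordinate plane. Let $\mu$ be the law of the sum. For $z\in\operatorname{supp}\mu$, the vectors (8) belong to $\mathcal K$.

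The overlap is $\xi=\frac1\ell\sum_j\xi_j$, where the $\xi_j$ are independent and symmetric. Each $\xi_j$ is the cosine of a uniform angle with probability $1/N$, and is $0$ otherwise. Thus $\mathbb E\exp(\xi_j^2\log(1+N))\le2$. The standard bound for sums of subgaussian variables gives

$$\mathbb E\exp\big(c_1\ell\log(1+N)\,\xi^2\big)\le2.\tag{10}$$

Take $\varepsilon=c_*\min\{1,D/m\}$ for a small constant $c_*$, and put $H=\ell\log(N/\varepsilon)$. With $t=D/k$,

$$\frac N\varepsilon\ge\frac{mn}{2c_*k^2t}=\frac{e^{t-1}}{2c_*t}\ge e^{t/2}.$$

So $H\ge D/8$ and $m\varepsilon\le8c_*H$. By (6), (9) and Markov's inequality, if $c_*$ is small then with probability at least $0.995$,

$$V\le\varepsilon H,\qquad L\le H/32.$$

Fix such a last column and apply Lemma 9 with $\theta=\varepsilon^{1/4}$. Then $\theta^{-\nu}V\le\sqrt\varepsilon H$. By (10) and Jensen's inequality, the first term of (7) is at most

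$$\frac{\sqrt\varepsilon H}{c_1\ell\log(1+N)}\le C\sqrt\varepsilon\log(e/\varepsilon)<1.$$

For the second term, note that $\xi^2>1-\sqrt\varepsilon$ implies $|\xi|>1-\sqrt\varepsilon$. If $\xi>1-\sqrt\varepsilon$, at least half of the $\xi_j$ exceed $1-2\sqrt\varepsilon$. Each does so with probability at most $\varepsilon^{1/4}/N$. By symmetry, for small $c_*$,

$$\mathbb P(\xi^2>1-\sqrt\varepsilon)\le2^{\ell+1}(\varepsilon^{1/4}/N)^{\ell/2}\le4^\ell e^{-H/8}\le e^{-H/16}.$$

The second term of (7) is therefore at most $e^{-H/32}\le\varepsilon^{1/32}$.

For small $c_*$, (7) is at most $0.005$. So with probability at least $0.99$, two signals at distance at least $\alpha\varepsilon$ have the same bits. This holds for both kinds of bits, and it gives $R_{\rm all}\ge c\min\{1,D/m\}$.

### 3.3 The fixed-signal lower bound

The support of $\mu$ contains two orthogonal vectors and their negatives. Extend these four points to a maximal set $\mathcal Z\subset\operatorname{supp}\mu$ with pairwise inner products at most $1/2$.

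By maximality, the caps $\{z:\langle z,z'\rangle>1/2\}$ with $z'\in\mathcal Z$ cover the support. Each has measure $\mathbb P(\xi>1/2)\le2e^{-cd}$, by (10) and $\ell\log(1+N)\ge cd$. Together with $|\mathcal Z|\ge4$, this gives $\log|\mathcal Z|\ge cd$.

Let $z$ be uniform on $\mathcal Z$ and put $x_z=\lambda(\varepsilon z,1)\in\mathcal K$, with $\lambda$ as in (8). Distinct signals of this form are at distance at least $\lambda\varepsilon$. Let $y=q(x_z)$ and $\Delta_i=||g_i|-\tau/\lambda|$.

Given $g_i$, the bit $y_i$ can differ from $\operatorname{sign}(\lambda|g_i|-\tau)$ only if $\varepsilon|b_i^*z|\ge\Delta_i$. This has conditional probability at most $e^{-\Delta_i^2/(2\varepsilon^2)}$. The binary entropy of $p$ is at most $2\sqrt p$, and $|g_i|$ has a bounded density. Writing $\mathsf H$ for Shannon entropy, we get

$$I(z;A,y)\le\mathsf H(y\mid A)\le\sum_i\mathsf H(y_i\mid g_i)\le2m\,\mathbb Ee^{-\Delta_1^2/(4\varepsilon^2)}\le Cm\varepsilon.$$

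Choose $\varepsilon=c\min\{1,d/m\}$ so that the right side is at most $\frac14\log|\mathcal Z|$. By Fano's inequality, every estimator of $z$ fails with probability at least $1/4$. Hence $R_{\rm each}\ge\lambda\varepsilon/8$.

### 3.4 Bit flips

This argument applies to any distribution of $A$, including a fixed matrix. Let $\zeta>0$, $J=\lceil4/\zeta\rceil$, and

$$x_j=\alpha\Big(e_1\cos\frac{\pi j}{2J}+e_2\sin\frac{\pi j}{2J}\Big),\qquad0\le j\le J.$$

As a function of the angle $\vartheta$, each $|a_i^*x|^2$ is a constant plus a sinusoid in $2\vartheta$. So each bit changes at most twice along this sequence. For some $j$ we therefore have $\mathbb E\,d_H(q(x_j),q(x_{j+1}))\le\zeta m/2$.

With probability at least $1/2$, the word $q(x_j)$ is then an admissible observation for both signals. On that event,

$$\operatorname{err}(A,x_j)+\operatorname{err}(A,x_{j+1})\ge\operatorname{dist}(x_j,x_{j+1})\ge c\zeta.$$

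Thus $R_{\rm all}\ge R_{\rm each}\ge c\zeta$. This completes the proof of Theorem 1. $\square$

## 4. The leading constant

We prove both limits in Theorem 3 together. Let $\mathcal T=\{-\tau,\tau\}$ for phase retrieval and $\mathcal T=\{0\}$ for signs. With $\varphi$ the standard normal density, put

$$\varphi_{\mathcal T}=\sum_{t\in\mathcal T}\varphi(t),\qquad\chi=2\sqrt{2/\pi}\,\varphi_{\mathcal T},\qquad r=\frac nm\log\frac mn.$$

Then $\chi=\frac4\pi e^{-\tau^2/2}$ or $\chi=\frac2\pi$, respectively. We must show that the optimal error is $(1+o(1))r/\chi$ in probability. Note that $r\to0$ and $mr=(1+o(1))n\log(1/r)$. Fix $\eta\in(0,1/3)$. "With high probability" means with probability tending to $1$.

### 4.1 Lower bound

Use (8) with $\alpha=1$ and $\varepsilon=(1-3\eta)r/\chi$. The set $W_i$ is covered by the intervals of radius $\varepsilon|g_i|$ centered at $t/\lambda$, for $t\in\mathcal T$. So

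$$p_i\le2\varepsilon|g_i|\big(\varphi_{\mathcal T}+C\varepsilon(1+|g_i|)\big).$$

By (9), $V=O_{\mathbb P}(mr^2)$. By (6) and the law of large numbers, $L\le(1-2\eta)mr$ with high probability.

Apply Lemma 9 with $\mu$ uniform on $S^{n-2}$ and $\theta=r^{1-\eta}$. We have $V/\theta=o_{\mathbb P}(n)$ and $\mathbb Ee^{cn\xi^2}\le2$. By Jensen's inequality, the first term of (7) tends to $0$ in probability.

The variable $1-\xi^2$ has the Beta$(\frac{n-2}2,\frac12)$ law. Rescaling its density integral by $\theta^2$ gives $\mathbb P(1-\xi^2<\theta^2)\le\theta^{n-2}$. So, with high probability, the second term of (7) is at most

$$\exp\big((1-2\eta)mr-(1-\eta)(n-2)\log(1/r)\big)\to0.$$

With high probability, two signals at distance $2\lambda\varepsilon$ therefore have the same bits. The optimal error is then at least $(1-3\eta-o(1))r/\chi$.

### 4.2 Upper bound

Let $\operatorname{rad}(E)$ be the radius of the smallest Euclidean ball containing $E$. Linhart's theorem [19] states that a segment has the least mean width among compact convex sets of given circumradius. Equivalently, for a finite set $E$ and a standard Gaussian vector $b$,

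$$\mathbb E\max_{h\in E}\langle b,h\rangle\ge\sqrt{2/\pi}\,\operatorname{rad}(E).\tag{11}$$

With high probability, any two unit vectors with the same bits are at distance at most $Cr$. For phase retrieval, this follows from Theorem 2(b). For signs, it follows from the $\varepsilon$-net theorem [20]: with probability $1-e^{-n}$, a sample of size $C\frac n\varepsilon\log\frac e\varepsilon$ meets every set of measure at least $\varepsilon$ in a class of VC dimension $O(n)$. Here the sets are $\{a:\operatorname{sign}(a^\top x)\ne\operatorname{sign}(a^\top x')\}$, of measure $\angle(x,x')/\pi$.

Each set of signals with common bits thus has the form $\mathcal C\cup(-\mathcal C)$ for phase retrieval, or $\mathcal C$ for signs, with $\operatorname{diam}\mathcal C\le C_0r$. The decoder can output the circumcenter of $\mathcal C$. It suffices to show that, with high probability, every such $\mathcal C$ has $\operatorname{rad}(\mathcal C)\le(1+5\eta)r/\chi$.

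Fix an integer $j\ge2$ with $(1-1/j)(1+5\eta)\ge1+4\eta$. Say that a row *splits* a tuple of signals if their bits on that row are not all equal.

**Step 1. Every $\mathcal C$ contains $j$ points whose circumradius is at least $(1-1/j)\operatorname{rad}(\mathcal C)$.**

Let $R=\operatorname{rad}(\mathcal C)$. The circumcenter is the mean of a probability distribution on the points of $\overline{\mathcal C}$ at distance $R$ from it. As in Maurey's argument, draw $X_1,\dots,X_j$ independently from this distribution, with average $\bar X$. The quantity $\frac1j\sum_l\|X_l-\bar X\|^2$ has mean $(1-1/j)R^2$ and is at most $\operatorname{rad}\{X_l\}^2$. Since $\sqrt{1-1/j}>1-1/j$, we may move the points from the closure into $\mathcal C$.

**Step 2. A Gaussian row splits unit vectors $x_1,\dots,x_j$ of diameter at most $2C_0r$ with probability at least $\chi\operatorname{rad}\{x_l\}-o(r)$, uniformly over the tuple.**

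Let $h_l$ be the projection of $x_l$ onto $x_1^\perp$, so that $x_l=(1-O(r^2))x_1+h_l$. Write $a=sx_1+b$ with $b\perp x_1$. Let $b_+$ and $b_-$ be the largest and smallest of the numbers $\langle b,h_l\rangle$.

Suppose $|b_\pm|\le\sqrt r$, and suppose that for some $t\in\mathcal T$,

$$t-b_++Cr^2<s<t-b_--Cr^2.$$

Then the numbers $\langle a,x_l\rangle$ all lie within $3\sqrt r$ of $t$, and they occur on both sides of $t$. So the row splits the tuple.

By Cauchy–Schwarz, the event $\max|b_\pm|>\sqrt r$ contributes $o(r)$ to $\mathbb E(b_+-b_-)$. The splitting probability is therefore at least

$$\varphi_{\mathcal T}\,\mathbb E(b_+-b_-)-o(r)=2\varphi_{\mathcal T}\,\mathbb Eb_+-o(r).$$

Now apply (11) and $\operatorname{rad}\{h_l\}\ge\operatorname{rad}\{x_l\}-O(r^2)$.

**Step 3. Rounding to a fine net changes few bits.**

Put

$$\delta=r^{1+\eta/j},\qquad s_0=\sqrt{r\delta},\qquad m_0=\big\lceil mr/\sqrt{\log(1/r)}\,\big\rceil.$$

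Eventually $m_0\ge n$, and $m_0=o(mr)$. Let $\mathcal N$ be a maximal $\delta$-separated subset of the sphere, so that $|\mathcal N|\le(3/\delta)^n=e^{O(mr)}$.

For fixed $x'\in\mathcal N$, the probability that $m_0$ of the numbers $\langle a_i,x'\rangle$ lie within $s_0$ of $\mathcal T$ is at most

$$(Cms_0/m_0)^{m_0}\le\exp\Big(-\frac\eta{4j}\,mr\sqrt{\log(1/r)}\Big).$$

By a union bound, with high probability this happens for no $x'\in\mathcal N$.

Also with high probability, no $h$ with $\|h\|\le\delta$ has $|\langle a_i,h\rangle|>s_0$ for $m_0$ rows. Otherwise (F2) would give $m_0s_0^2\le C\delta^2m_0\log(1/r)$, contradicting $s_0^2/\delta^2=r^{-\eta/j}$.

So every unit vector differs from its nearest net point in at most $2m_0$ bits.

**Step 4. The union bound.**

By a volume estimate, the number of $j$-tuples in $\mathcal N$ of diameter at most $2C_0r$ is at most

$$(3/\delta)^n(Cr/\delta)^{n(j-1)}=\exp\big((1+\eta+o(1))mr\big).$$

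Consider such a tuple with circumradius at least $(1+4\eta)r/\chi-\delta$. By Step 2, each row splits it with probability $p\ge(1+3\eta)r$. For a large fixed $\vartheta$, Chernoff's bound shows that the probability of at most $2jm_0$ splitting rows is eventually at most

$$\exp\big(2jm_0\vartheta-mp(1-e^{-\vartheta})\big)\le e^{-(1+2\eta)mr}.$$

With high probability, all these tuples are therefore split by more than $2jm_0$ rows.

Suppose now that some $\mathcal C$ has radius greater than $(1+5\eta)r/\chi$. Rounding the points from Step 1 to $\mathcal N$ produces one of these tuples. By Step 3, at most $2jm_0$ rows split it, a contradiction. Since $\eta$ was arbitrary, Theorem 3 follows. $\square$

## 5. A matrix that removes the logarithm

We prove Theorem 4, first for $k=n$. We choose $O(n)$ directions and repeat each at many scales, so that the bits simulate a uniform quantizer. Write $\|\cdot\|_*$ for the nuclear norm.

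**The directions.** Let $b$ be standard Gaussian, and let $\Delta$ be Hermitian with at most one negative eigenvalue. Then

$$\mathbb E(b^*\Delta b)^2=(\operatorname{tr}\Delta)^2+\tfrac2\nu\|\Delta\|_F^2,\qquad\|\Delta\|_*\le|\operatorname{tr}\Delta|+2\|\Delta\|_F.$$

The $L^1$ and $L^2$ norms of a Gaussian quadratic polynomial are comparable. Hence $\mathbb E|b^*\Delta b|\ge2c_2\|\Delta\|_*$ for an absolute constant $c_2>0$.

Let $B$ have $N=Cn$ standard Gaussian rows $b_j^*$. Apply (F3) to the nuclear norm unit ball, for which $\mathcal R\le C\sqrt{n/N}$ as in Proposition 8, and apply (F2). If $\gamma$ is a small constant and $N/n$ is large enough, the following all hold with probability at least $1/2$.

1. $\sum_j|b_j^*\Delta b_j|\ge c_2N\|\Delta\|_*$ for every $\Delta$ as above.
2. Every submatrix of at most $\gamma N$ rows has squared norm at most $c_2N/4$.
3. $\|B\|_{\rm op}^2\le CN$.

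Fix such a $B$. By property 3, there is a constant $\Lambda$ such that $I_x=\{j:|b_j^*x|^2>\Lambda\}$ has at most $\gamma N$ elements for every $x\in\mathcal K$.

**The matrix and decoder.** Put $L=\lfloor m/N\rfloor$ and use the measurement vectors

$$a_{jl}=\tau\sqrt{\frac L{l\Lambda}}\;b_j,\qquad1\le j\le N,\quad1\le l\le L.$$

Pad with zero rows, which the decoder ignores. The clean bit with index $(j,l)$ equals $1$ exactly when $|b_j^*x|^2\ge l\Lambda/L$.

The decoder computes $s_j=\frac\Lambda L\#\{l:y_{jl}=1\}$. It then finds $\hat X\succeq0$ minimizing $\sum_j|b_j^*Xb_j-s_j|$ up to an additive $1/m$. It outputs $\hat x$ such that $\hat x\hat x^*$ is a best approximation to $\hat X$ of rank at most one.

**The error.** Let $e_j=s_j-|b_j^*x|^2$. Each flipped bit changes one $s_j$ by $\Lambda/L$, so

$$\sum_{j\notin I_x}|e_j|\le\frac\Lambda L\big(N+d_H(y,q(x))\big).$$

The matrix $\Delta=\hat X-xx^*$ has at most one negative eigenvalue. Put $h_j=b_j^*\Delta b_j$. Near-optimality gives $\sum_j|h_j-e_j|\le\sum_j|e_j|+1/m$. By the triangle inequality and properties 1 and 2,

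$$2\sum_{j\notin I_x}|e_j|+\frac1m\ \ge\ \sum_j|h_j|-2\sum_{j\in I_x}|h_j|\ \ge\ \frac{c_2N}2\|\Delta\|_*.$$

Thus $\|\Delta\|_*\le C(n+d_H(y,q(x)))/m$. Finally,

$$4\|\Delta\|_F^2\ge\|\hat x\hat x^*-xx^*\|_F^2\ge\tfrac12(\|\hat x\|^2+\|x\|^2)^2-2|\hat x^*x|^2\ge\tfrac{\alpha^2}2\operatorname{dist}(\hat x,x)^2.$$

This proves the case $k=n$.

**Sparse signals.** Take a matrix $\Phi$ with at most $Cd$ rows such that $|\|\Phi z\|^2-\|z\|^2|\le\|z\|^2/8$ for all $3k$-sparse $z$. A normalized Gaussian matrix has this property with positive probability.

Apply the construction above to $\Phi x$, whose norm lies in $[\alpha/2,2\beta]$. The measurement matrix is the constructed matrix multiplied by $\Phi$. The decoder obtains $v=\Phi(\omega x)+e$, where $|\omega|=1$ and $\|e\|\le C(d+d_H(y,q(x)))/m$.

It then runs iterative hard thresholding [21], $z_{t+1}=T_k(z_t+\Phi^*(v-\Phi z_t))$, from $z_0=0$. By (1) and the property of $\Phi$,

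$$\|z_{t+1}-\omega x\|\le\tfrac14\|z_t-\omega x\|+3\|e\|.$$

After $O(\log m)$ steps, the error has the required size. $\square$
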